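\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\vol}{vol}

\title{On the instability of minimal interval exchanges with rich restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynnikov and Skripchenko conjectured that minimality is unstable, and has probability zero, in every rational linear family of interval exchanges on which the Sah--Arnoux--Fathi invariant vanishes. The Rauzy gasket is the model case. We prove the instability in every genus and every rank, provided that the saddles are simple and the restrictions are imposed on the translation lengths. For the same families we prove that the minimal exchanges with space-filling orbits form a set of measure zero.
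\end{abstract}

\section{Introduction}

By a theorem of M.~Keane \cite{K}, an interval exchange transformation (IET) with an irreducible permutation and rationally independent lengths is minimal. Integer relations between the lengths can change this completely. In a three-dimensional linear family that contains the example of P.~Arnoux and J.-C.~Yoccoz \cite{AY}, the minimal maps are described by the Rauzy gasket. A.~Avila, P.~Hubert and A.~Skripchenko \cite{AHS} proved that this set has Hausdorff dimension less than $2$. The dimension was later identified with an affinity dimension \cite{JLPX,Ju}.

Minimality is also exceptional in several other problems. For plane sections of a triply periodic surface, A.~Zorich \cite{Z} and I.~Dynnikov \cite{D} showed that the directions without chaotic sections contain an open dense set. For IETs with flips, A.~Nogueira \cite{N} proved that almost every map has a periodic orbit, and a dimension estimate was obtained in \cite{ST}. For interval translation maps, K.~Drach, L.~Staresinic and S.~van Strien \cite{DSS} proved that finite type holds on an open dense set.

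Dynnikov and Skripchenko \cite{DS} proposed a common explanation. Each of these problems leads to a rational linear family of IETs that is isotropic for the intersection form. Equivalently, the Sah--Arnoux--Fathi invariant vanishes on the family. They called such restrictions \emph{rich} and stated the following.

\begin{conjecture}[\cite{DS}]
In a family of IETs with rich restrictions,
\begin{enumerate}
\item[(A)] minimality is never stable;
\item[(B)] the minimal maps have Lebesgue measure zero.
\end{enumerate}
\end{conjecture}

The results above use some additional structure, such as an embedding in the three-torus, an orientation-reversing symmetry, or a non-invertible map. Without such structure, the cases known to us are those of rank two \cite{B,DS,M}.

We consider the families defined by integer relations between the translation lengths, and call them \emph{period families}. A permutation is \emph{simple} if its suspension has no degenerate saddles. This is the generic situation for a closed $1$-form with a prescribed cohomology class. We prove:

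\begin{theorem}\label{thm:A}
Let $\pi$ be a simple irreducible permutation and let $\U$ be a rich period family. The parameters for which the IET has a periodic orbit contain an open dense subset of the positive cone of $\U$. In particular, the minimal parameters are nowhere dense, and (A) holds for $\U$.
\end{theorem}

Our second result concerns (B). If the translation lengths generate a group of rank $r$, an orbit lifts to a path in $\Z^r$. Let $v_\ell(a)$ be the volume of the symmetric convex hull of all such paths that start at the origin and have at most $\ell$ steps. An infinite orbit never revisits a lattice point, so $v_\ell(a)\ge c\,\ell$. We call $a$ \emph{space-filling} if $\liminf v_\ell(a)/\ell<\infty$. The Arnoux--Yoccoz example is of this kind (compare \cite{LPV}).

\begin{theorem}\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, for almost every positive $a\in\U$, either the IET has a periodic orbit or $v_\ell(a)/\ell\to\infty$. In particular, the space-filling minimal parameters have measure zero.
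\end{theorem}

\begin{remark}
These theorems fall short of the full conjecture. They do not cover degenerate saddles or restrictions on relative periods, so they do not include the Rauzy gasket itself. Theorem~\ref{thm:B} proves only a part of (B).
\end{remark}

\begin{remark}
The surgery in Section~\ref{sec:merge} is a form of the classical one that represents a primitive homology class by a simple closed curve \cite{MP}. Here it must keep the permutation fixed and move the lengths only a little. The persistence of closed leaves under perturbations that respect the restrictions goes back to \cite{Z}; see also \cite{DS}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:def} contains the definitions.

In Section~\ref{sec:susp} we describe the suspension surface and prove two lemmas about maps without periodic orbits.

Section~\ref{sec:merge} shows how to merge all the cycles of an integer IET into one.

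In Section~\ref{sec:holes} we attach an open set of non-minimal parameters to each such cycle and prove Theorem~\ref{thm:A}.

Theorem~\ref{thm:B} is proved in Section~\ref{sec:approx}, using Minkowski's theorem and the Borel--Cantelli lemma.

Section~\ref{sec:deg} explains what prevents the argument from going further.

\section{Definition}\label{sec:def}

Fix an irreducible permutation $\pi$ of $\{1,\dots,n\}$, with $n\ge2$. For $e\in\R^n$ put $|e|=\sum|e_j|$. If $a\in\R^n$ has positive entries, the map $T_a$ cuts $[0,|a|)$ into consecutive intervals $I_1,\dots,I_n$ of lengths $a_1,\dots,a_n$, closed on the left, and moves $I_j$ to position $\pi(j)$.

The map translates $I_j$ by $(\Omega a)_j$. Here $\Omega$ is the skew-symmetric matrix whose entry $\Omega_{jk}$, for $j<k$, is $1$ if $\pi(j)>\pi(k)$ and $0$ otherwise. We write $\langle u,e\rangle=u\cdot\Omega e$.

\begin{definition}
A vector $u\in\Z^n$ is an \emph{$a$-segment of length $k$} if there is a point $p$ such that $u_j$ is the number of points among $p,T_ap,\dots,T_a^{k-1}p$ that lie in $I_j$.
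\end{definition}

In this situation
\begin{equation}\label{eq:disp}
T_a^kp-p=\langle u,a\rangle .
\end{equation}
Rescaling $a$ does not change its segments. The segment that corresponds to one minimal period of a periodic orbit is called its \emph{visit vector}.

\begin{definition}
A \emph{family} is a rational subspace $\U\subset\R^n$ that contains a positive vector. It is \emph{rich} if $\langle\cdot,\cdot\rangle$ vanishes on $\U$. It is a \emph{period family} if $\ker\Omega\subset\U$, that is, if it is defined by integer relations between the numbers $(\Omega a)_j$. A parameter $a\in\U$ is \emph{generic} if it lies in no smaller rational subspace.
\end{definition}

Statement (A) for $\U$ says that every generic minimal parameter is a limit of generic non-minimal ones.

For a period family put $W=\U/\ker\Omega$, $d=\dim\U$ and $r=\dim W$. We write $[e]$ for the class of $e$ modulo $\ker\Omega$. Let $\Lambda\subset W$ be the image of $\U\cap\Z^n$. Volumes in $W$ and $W^*$ are normalized by $\Lambda$ and its dual lattice.

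Each $u\in\Z^n$ defines a functional $\langle u,\cdot\rangle$ on $W$ that takes integer values on $\Lambda$.

\begin{definition}
The number $v_\ell(a)$ is the volume of the convex hull in $W^*$ of the functionals $\pm\langle u,\cdot\rangle$, where $u$ runs over the $a$-segments of length at most $\ell$. The polar of this hull is the unit ball of the norm
$$\|w\|_\ell=\max_u|\langle u,w\rangle|,\qquad w\in W.$$
\end{definition}

These norms increase with $\ell$, and $\|w\|_1=\max_j|(\Omega w)_j|$ does not depend on $a$. If $|a|=1$, then $\|[a]\|_\ell\le1$ by \eqref{eq:disp}.

If $r\le1$, all translation lengths are commensurable and every orbit is periodic. Both theorems are then trivial, so we assume $r\ge2$.

We recall the structure of periodic points. The points with the same itinerary as a given point of minimal period $p$ form an interval $J$. The intervals $J,T_aJ,\dots,T_a^{p-1}J$ are disjoint, and we call their union a \emph{tower}. One of them has the same left endpoint as some $I_j$. Different towers are disjoint, so \emph{there are at most $n$ towers}.

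\section{The suspension surface}\label{sec:susp}

\subsection{Bands and saddles}

Take the rectangle $[0,|a|]\times[0,1]$ and attach $n$ bands to it. The $j$-th band leads from $I_j\times\{1\}$ to $T_aI_j\times\{0\}$. Neighbouring bands meet at \emph{cusps}. The upper cusps are the interior endpoints of the intervals $I_j$, and the lower cusps are the interior endpoints of their images.

Capping every boundary circle with a disc gives a closed connected oriented surface $S$. We call these discs \emph{saddles}.

The cusps divide the boundary of a saddle into \emph{sides}, each joining an upper cusp to a lower one. A side consists either of left edges or of right edges of the bands and the rectangle. Left and right sides alternate along the boundary.

\begin{definition}
The permutation $\pi$ is \emph{simple} if every saddle has at most four cusps.
\end{definition}

A saddle with four cusps is a Morse singularity of the suspension, and one with two cusps is a marked regular point. Simple permutations exist in every genus. From now on, except in Proposition~\ref{prop:parity}, $\pi$ is simple and $\U$ is a rich period family.

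For a saddle $z$, let $L_j(z)=1$ if the left edge of the $j$-th band bounds $z$, and $L_j(z)=0$ otherwise. Define $R_j(z)$ in the same way for the right edge, and put
$$\beta_z=\bigl(L_j(z)-R_j(z)\bigr)_{1\le j\le n}.$$
Up to sign, $\beta_z$ is the boundary of $z$. Hence $H_1(S;\Z)$ is the quotient of $\Z^n$ by the span of the vectors $\beta_z$.

The intersection form is $\pm\langle\cdot,\cdot\rangle$, so these vectors span $\ker\Omega$. In particular they belong to $\U$, and $\Lambda=W\cap H_1(S;\Z)$.

\subsection{Connections}

A \emph{connection} is a relation $T_a^ks'=s$ with $k\ge0$, where $s'$ is a lower cusp and $s$ is an upper one. Keane's theorem \cite{K} says that an IET with no connections is minimal.

\begin{lemma}\label{lem:keane}
If $a\in\U$ is generic and $T_a$ has no periodic points, then $T_a$ has no connections.
\end{lemma}

\begin{proof}
Suppose there is a connection, and take a shortest one. The positions of $s$ and $s'$ are integer linear functions of $a$, and $s(a)=s'(a)+\langle u,a\rangle$ for some $u\in\Z^n$. Since $a$ is generic, this identity holds on $\U$. Hence $s(\beta_z)=s'(\beta_z)$ for every saddle $z$.

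Let $s$ separate $I_i$ from $I_{i+1}$. Since $R_j(z)=L_{j+1}(z)$, we have
$$s(\beta_z)=\sum_{j\le i}\bigl(L_j(z)-R_j(z)\bigr)=L_1(z)-R_i(z).$$
The first term records whether the left edge of the rectangle bounds $z$. The second records whether $s$ is a cusp of $z$. The same computation applies to $s'$, so $s$ and $s'$ are cusps of the same saddle.

This saddle has at most four cusps, so a side joins $s$ to $s'$. If it is a left side, the points slightly to the right of $s$ follow it and arrive at the same distance to the right of $s'$. They then follow the connection back to their initial positions, so they are periodic. If it is a right side, the same is true of the points slightly to the left of $s$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:unbounded}
If $T_a$ has no connections, then $\|w\|_\ell\to\infty$ for every nonzero $w\in\Lambda$.
\end{lemma}

\begin{proof}
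Let $f$ be the integer-valued function equal to $(\Omega w)_j$ on $I_j$. If $\|w\|_\ell$ is bounded, then so are the Birkhoff sums of $f$.

The subshift that codes $T_a$ is minimal. By the Gottschalk--Hedlund theorem \cite{GH}, $f=\varphi\circ T_a-\varphi$ for a function $\varphi$ that is continuous on this subshift. Modulo $1$ the function $\varphi$ is invariant, hence constant. So $\varphi$ is locally constant on the subshift, and it defines a step function on $[0,|a|)$ with finitely many jumps.

If $\varphi$ jumps at $p$ and $p$ is not an upper cusp, then $\varphi$ jumps at $T_ap$. If $p$ is not a lower cusp, then $\varphi$ jumps at $T_a^{-1}p$. There are no periodic points, so the orbit of a jump must reach an upper cusp in the future and a lower cusp in the past. This would be a connection. Therefore $\varphi$ is constant, $f=0$ and $w=0$.
\end{proof}

\section{Merging the cycles}\label{sec:merge}

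Let $b$ be a positive integer vector. The map $T_b$ permutes the unit intervals with integer endpoints, which we call \emph{cells}. Let $c(b)$ be the number of cycles of this permutation. We say that $b$ is \emph{cyclic} if $c(b)=1$.

The midpoints of the cells trace an embedded oriented multicurve $\Gamma(b)\subset S$. It has $c(b)$ components, its homology class is $[b]$, and it has $b_j$ strands in the $j$-th band. Any embedded multicurve that runs upwards through the rectangle and the bands, with these numbers of strands, is isotopic to $\Gamma(b)$.

\begin{lemma}\label{lem:merge}
Suppose that all entries of $b$ are at least $2$, that $[b]$ is primitive, and that $c(b)>1$. Then there are a saddle $z$ and a sign such that $c(b\pm\beta_z)=c(b)-1$.
\end{lemma}

\begin{proof}
An outermost arc of $\Gamma(b)$ runs along each side of each saddle.

Suppose that some saddle $z$ has two right sides whose arcs belong to different components. Delete these two arcs. This leaves one loose end at each of the four cusps of $z$. Join the loose ends by two new arcs that run along the left sides of $z$.

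The $j$-th band loses $R_j(z)$ strands and gains $L_j(z)$ strands, so the result is $\Gamma(b+\beta_z)$. It is also the band sum of two different components across $z$. Hence it has $c(b)-1$ components. The case of two left sides is symmetric and gives $\Gamma(b-\beta_z)$.

It remains to exclude the following situation: at every saddle, the arcs along the right sides belong to one component, and so do the arcs along the left sides.

Let $P$ be a component of $S\setminus\Gamma(b)$. Either $P$ is an annulus between two parallel curves, or it is a union of saddles joined by strips. A strip lies between two neighbouring strands and connects a lower cusp to an upper one. At both ends, the strand on its left continues along a right side of the saddle, and the strand on its right continues along a left side.

In the situation we are considering, it follows that $P$ lies on the right of exactly one component $\gamma$ and on the left of exactly one component $\gamma'$. Hence $\gamma$ and $\gamma'$ are homologous.

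Since $S$ is connected, all the components of $\Gamma(b)$ are homologous. Thus $[b]=c(b)[\gamma]$, which contradicts primitivity.
\end{proof}

The entries of $\beta_z$ have absolute value at most $1$. Applying the lemma $c(b)-1$ times gives the following.

\begin{corollary}\label{cor:merge}
Let $b\in\U$ be an integer vector such that $[b]$ is primitive and all entries of $b$ exceed $c(b)$. Then there is a cyclic $b'\in\U$ with $[b']=[b]$ and $|b'-b|\le n\,c(b)$.
\end{corollary}

\section{The holes}\label{sec:holes}

\subsection{The hole around a cyclic parameter}

For a cyclic $b\in\U$ define a norm on $\U$ by
$$N_b(e)=\max\Bigl(|e|,\ \max_u|\langle u,e\rangle|\Bigr),$$
where $u$ runs over the $b$-segments of length at most $|b|$. In the affine space $\{a\in\U:\sum a_j=1\}$, of dimension $d-1$, consider the open convex sets
$$B(b,R)=\Bigl\{\frac{b+e}{|b|}\ :\ e\in\U,\ \sum_je_j=0,\ N_b(e)<R\Bigr\}.$$

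The next lemma is the only place where richness is used.

\begin{lemma}\label{lem:hole}
If $a\in B(b,1/4)$, then $T_a$ has a periodic orbit with visit vector $b$.
\end{lemma}

\begin{proof}
After rescaling, the parameter is $b+e$ with $N_b(e)<1/4$. Let $p$ be the midpoint of a cell, and let $u_k$ be its $b$-segment of length $k$.

The $T_b$-orbit of $p$ stays at distance at least $1/2$ from the endpoints of the intervals. Passing to $b+e$ moves these endpoints by less than $1/4$. By induction on $k\le|b|$, the two orbits of $p$ have the same itinerary, and
$$T_{b+e}^kp=T_b^kp+\langle u_k,e\rangle .$$

Since $b$ is cyclic, $u_{|b|}=b$ and $T_b^{|b|}p=p$. Since $\U$ is rich, $\langle b,e\rangle=0$. Hence $T_{b+e}^{|b|}p=p$. The first $|b|$ points of this orbit lie in different cells, so $|b|$ is the minimal period.
\end{proof}

\begin{corollary}\label{cor:BC}
For almost every $a$ and every $R$, there are only finitely many cyclic $b\in\U$ with $a\in B(b,R)$.
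\end{corollary}

\begin{proof}
An IET has at most $n$ towers. By Lemma~\ref{lem:hole}, the sets $B(b,1/4)$ cover each point of the parameter simplex at most $n$ times. Therefore
$$\sum_b\vol B(b,R)=(4R)^{d-1}\sum_b\vol B(b,1/4)<\infty .$$
Apply the Borel--Cantelli lemma for each integer $R$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:A}}

Generic parameters are dense in $\U$. So it suffices to show that every neighbourhood of a generic $a$, with $|a|=1$, contains an open set of parameters with a periodic orbit.

First suppose that $T_a$ has a periodic orbit, with visit vector $u$. We may take it in the interior of its tower. We have $\langle u,a\rangle=0$, so $\langle u,\cdot\rangle$ vanishes on $\U$ by genericity. By \eqref{eq:disp}, the orbit persists for all nearby parameters in $\U$.

Now suppose that $T_a$ has no periodic points. Since $r\ge2$, there are primitive $w_k\in\Lambda$ and numbers $t_k\to\infty$ with $w_k/t_k\to[a]$. The integer lifts of $w_k$ form a coset of the lattice $\ker\Omega\cap\Z^n$. We can therefore choose lifts $b_k\in\U$ with $b_k/t_k\to a$.

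We claim that $c(b_k)=o(|b_k|)$. Fix $L$. For $1\le i\le L$, the displacement $T_a^ip-p$ takes finitely many values, none of them zero. The $i$-th iterate of $T_{b_k/|b_k|}$ converges to $T_a^i$ in measure. Hence the proportion of cells with period at most $L$ tends to zero, and
$$c(b_k)\le|b_k|/L+o(|b_k|).$$
As $L$ is arbitrary, the claim follows.

For large $k$, Corollary~\ref{cor:merge} gives a cyclic $b_k'\in\U$ with $|b_k'-b_k|=o(|b_k|)$. The centres of the open sets $B(b_k',1/4)$ thus converge to $a$. By Lemma~\ref{lem:hole}, every parameter in these sets has a periodic orbit. \qed

\section{Space-filling parameters}\label{sec:approx}

\subsection{Approximation by cyclic parameters}

The proof of Theorem~\ref{thm:A} gives no lower bound for the size of the holes near $a$. For a space-filling parameter we can find holes whose size is comparable to their distance from $a$, in the norms $N_b$.

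\begin{proposition}\label{prop:approx}
Let $a\in\U$ be generic and space-filling, with $|a|=1$. Suppose that $T_a$ has no periodic points. Then there is $R$ such that $a\in B(b,R)$ for infinitely many cyclic $b\in\U$.
\end{proposition}

\begin{proof}
Fix $C$ and an infinite set of values of $\ell$ for which $v_\ell(a)\le C\ell$. In what follows $\ell$ is a large element of this set. All constants may depend on $\pi$, $\U$, $a$ and $C$, but not on $\ell$.

\smallskip
\emph{Step 1. An integer approximation.}
For $t\ge0$ consider the symmetric convex body
$$K(t)=\{s[a]+w:\ |s|\le t,\ \|w\|_\ell\le1\}\subset W .$$
By John's theorem, the product of the volumes of a symmetric convex body and its polar is bounded below in terms of the dimension. So the unit ball of $\|\cdot\|_\ell$ has volume at least a constant times $1/\ell$.

The translates of this ball by the integer multiples of $2[a]/\|[a]\|_1$ have disjoint interiors. At least $t\|[a]\|_1/2$ of them lie in $K(t)$. Hence
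\begin{equation}\label{eq:vol}
\vol K(t)\ge c_1t/\ell .
\end{equation}

Let $q$ be the least $t$ for which $K(t)$ contains a nonzero point of $\Lambda$. By Minkowski's theorem, $q\le C_1\ell$.

We also have $q\to\infty$ as $\ell\to\infty$. Indeed, for fixed $t$ the bodies $K(t)$ lie in a fixed compact set, and their points satisfy $\|w\|_\ell\le t+1$. By Lemmas~\ref{lem:keane} and~\ref{lem:unbounded}, each nonzero lattice point eventually violates this inequality.

We can thus choose
$$w_0=q[a]+y\in\Lambda\setminus\{0\},\qquad\|y\|_\ell\le1 .$$
The vector $w_0$ is primitive, by the minimality of $q$. Since $\|y\|_1\le1$, it has an integer lift $b\in\U$ with $|b-qa|\le C_2$. The entries of $b$ tend to infinity with $\ell$.

\smallskip
\emph{Step 2. Shadowing.}
Let $b'$ be a positive integer vector with $[b']=w_0$ and $|b'-qa|\le D$. Suppose that $k\le\ell$ consecutive points of a $T_{b'}$-orbit are at distance more than $D+1$ from all the endpoints of the intervals. We claim that the corresponding $b'$-segment is an $a$-segment.

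Let $p$ be the first of these points. Suppose that the orbits of $p$ under $T_{b'}$ and $T_{qa}$ have the same itinerary for $i<k$ steps, with segment $u$. Then $u$ is an $a$-segment, and
$$|T_{b'}^ip-T_{qa}^ip|=|\langle u,y\rangle|\le1 .$$
Corresponding endpoints for the two maps differ by at most $D$. So these two points lie in intervals with the same index, and the claim follows by induction.

\smallskip
\emph{Step 3. The number $c(b)$ is bounded.}
Consider a tower of $T_b$, with base of length $h$, period $p$ and visit vector $\gamma$. It consists of $h$ cycles, and $hp\le|b|\le2q$. There are at most $n$ towers, so it is enough to bound $h$.

We may assume $h>2C_2+2$ and $h\ge2C_1$. Then $p\le\ell$. The orbit of the midpoint of the base stays at distance at least $h/2$ from the endpoints. By Step~2, both $\gamma$ and $\lfloor\ell/p\rfloor\gamma$ are $a$-segments of length at most $\ell$.

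Put $\xi=\langle\gamma,\cdot\rangle\in W^*$. This integer functional is nonzero, because $T_a$ has no periodic points. Since $\lfloor\ell/p\rfloor\ge\ell/(2p)$, it satisfies
$$|\xi(w)|\le\frac{2p}{\ell}\,\|w\|_\ell\qquad\text{for all }w\in W.$$
Moreover $\xi(w_0)=\langle\gamma,b\rangle=0$, so $q|\xi([a])|=|\xi(y)|\le2p/\ell$. It follows that $|\xi|\le3p/\ell$ on $K(q/2)$.

Normalize volume on $\ker\xi$ by the lattice $\Lambda\cap\ker\xi$. The body $K(q/2)$ contains no nonzero lattice point. By Minkowski's theorem, its section by $\ker\xi$ has volume at most $2^{r-1}$. Among parallel sections of a symmetric convex body, the central one is the largest. As $\xi$ is a nonzero integer functional, we obtain
$$\frac{c_1q}{2\ell}\le\vol K(q/2)\le2^{r-1}\cdot\frac{6p}{\ell},$$
where the first inequality is \eqref{eq:vol}. Therefore $h\le2q/p\le24\cdot2^{r-1}/c_1$.

\smallskip
\emph{Step 4. The hole.}
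By Step~3 and Corollary~\ref{cor:merge}, there is a cyclic $b'\in\U$ with $[b']=w_0$ and $|b'-qa|\le D$, for a constant $D$.

Take a piece of a $T_{b'}$-orbit of length at most $|b'|$. It visits each cell at most once. So only boundedly many of its points are within distance $D+1$ of an endpoint. Treat each of these points as a piece of length one, and cut the remaining parts into pieces of length at most $\ell$. Since $|b'|\le C_1\ell+D$, the total number of pieces is at most a constant $M$.

Every basis vector of $\Z^n$ is an $a$-segment, and the other pieces give $a$-segments by Step~2. Hence, for all $e\in\U$,
$$N_{b'}(e)\le\max\bigl(|e|,\ M\|[e]\|_\ell\bigr).$$

Apply this to $e=|b'|a-b'$, whose entries have sum zero. We have $\bigl||b'|-q\bigr|\le D$, so $|e|\le2D$. Also $[e]=(|b'|-q)[a]-y$, so $\|[e]\|_\ell\le D+1$. Thus
$$a=\frac{b'+e}{|b'|}\in B(b',R),\qquad R=2D+M(D+1)+1 .$$
Since $|b'|\ge q-D\to\infty$, this gives infinitely many different vectors $b'$.
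\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}

The statement is invariant under rescaling, so we may assume $|a|=1$. Almost every parameter is generic and satisfies the conclusion of Corollary~\ref{cor:BC}. If such a parameter has no periodic orbit, then it is not space-filling, by Proposition~\ref{prop:approx}. This means that $v_\ell(a)/\ell\to\infty$. \qed

\section{The remaining cases}\label{sec:deg}

\subsection{Degenerate saddles}

For a degenerate saddle the conclusion of Theorem~\ref{thm:A} can fail. The obstruction is the quadratic form of a spin structure \cite{Jo}, which appears here as the sign of a permutation.

\begin{proposition}\label{prop:parity}
Let $\pi$ reverse the order of six intervals. Let $\U$ be a three-dimensional rich family in which every integer vector has $0$, $3$ or $4$ odd entries. Then no generic parameter of $\U$ has a periodic orbit.
\end{proposition}

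An example is the family $(x,\ y,\ z,\ y-z,\ x+z,\ x+y)$. The hypothesis is preserved by integer matrices that preserve $\langle\cdot,\cdot\rangle$ and are congruent to the identity modulo $2$.

\begin{proof}
Here $\Omega$ is nondegenerate, so $\U$ is its own orthogonal complement. The visit vector $u$ of a periodic orbit of a generic parameter is orthogonal to $\U$, and hence belongs to $\U$.

Order the points of the orbit by their position. The IET acts on them as a cycle of length $|u|$ with $\sum_{j<k}u_ju_k$ inversions. Therefore $|u|+\sum_{j<k}u_ju_k$ is odd.

If $u$ has $m$ odd entries, this number is congruent to $m(m+1)/2$ modulo $2$. For $m=0,3,4$ it is even, a contradiction.
\end{proof}

So a proof of (A) for all permutations has to produce non-minimal maps that have no periodic orbits.

\subsection{The measure of the minimal set}

We end with a heuristic, which is not proved and is not used above. There are about $\ell^d$ integer vectors of size about $\ell$ in $\U$. The hole around a cyclic one should have volume about $\ell^{1-d}/v_\ell$. The holes of this scale should then occupy a proportion at most about $\ell/v_\ell$ of the parameters.

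Suppose that a typical minimal parameter of $\U$ had the deviation exponents $\lambda_j$ of a typical IET \cite{Z2}. Then $v_\ell$ would grow like $\ell^{\lambda_2+\dots+\lambda_r}$. For simple permutations of genus $g$, the formula of \cite{EKZ} gives $\lambda_1+\dots+\lambda_g\ge(g-1)/4$. For $r=g$ large, the proportions would be summable over dyadic scales.

This suggests that the growth condition in Theorem~\ref{thm:B} is essential, and that (B) may fail in large genus. We have not been able to decide this.

\end{document}
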